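\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\af}{\mathfrak a}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[A short proof of Levinson's theorem]{A short proof of Levinson's theorem for Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhowmik and Ray determined how fast the Fourier transform of a nonzero integrable function on a Riemannian symmetric space of noncompact type can decay when the function vanishes on an open set. We give a short proof of their theorem, in every rank and for every increasing weight. Finite propagation speed reduces the problem to a statement about measures on the real line, which we prove directly.
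\end{abstract}

\maketitle

\section{Introduction}

A function on the real line with exponentially decaying Fourier transform is real analytic, so it vanishes on no interval unless it is zero. Levinson found exactly how much decay this last conclusion requires. Throughout the paper $\psi:[0,\infty)\to[0,\infty)$ is increasing, not necessarily strictly, and
\[
J=\int_1^\infty\frac{\psi(r)}{r^2}\,dr .
\]

\begin{thm}[Levinson \cite{L}]\label{line}
There is a nonzero $f\in L^1(\R)$ which vanishes on an open interval, and whose Fourier transform is $O(e^{-\psi(\xi)})$ as $\xi\to+\infty$, if and only if $J<\infty$.
\end{thm}

Now let $X=G/K$ be a Riemannian symmetric space of noncompact type and rank $d$, and let $\widetilde f$ denote the Fourier transform of a function $f$ on $X$. The notation is explained in Section 3. Our purpose is to give a short proof of the following theorem.

\begin{thm}[Bhowmik and Ray, \cite{BR}, Theorem 1.2]\label{main}
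Put
\[
I=\int_{\{\la\in\af_+^*\,\mid\,\|\la\|\geq1\}}\frac{\psi(\|\la\|)}{\|\la\|^{d+1}}\,d\la ,
\]
and consider, for $f\in L^1(X)$, the condition
\begin{equation}\label{decay}
\int_{\af^*\times K}|\widetilde f(\la,k)|\,e^{\psi(\|\la\|)}\,|{\bf c}(\la)|^{-2}\,d\la\,dk<\infty .
\end{equation}
\begin{enumerate}
\item[(a)] If $I=\infty$, then every $f\in L^1(X)$ which satisfies \eqref{decay} and vanishes on a nonempty open set is zero.
\item[(b)] If $I<\infty$, then some nonzero $K$-biinvariant $f\in C_c^\infty(X)$ satisfies \eqref{decay}.
\end{enumerate}
\end{thm}

Since $\af_+^*$ is an open cone, polar coordinates show that $I$ is a positive constant times $J$. Our argument also gives the pointwise and $L^p$ versions obtained in \cite{BR}.

\begin{thm}\label{variants}
Both parts of Theorem \ref{main} remain true if \eqref{decay} is replaced by the bound $|\widetilde f(\la,k)|\leq Ce^{-\psi(\|\la\|)}$ on $\af^*\times K$. They also remain true if $|\widetilde f|$ is replaced in \eqref{decay} by $|\widetilde f|^p$, where $1<p<\infty$.
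\end{thm}

The proof in \cite{BR} is based on weighted approximation. It quotes a density theorem for exponentials on $\R$ from \cite{Koo}, extends it to $\R^d$, and transfers it to spherical functions by dilations and Riemann sums. This settles part (a) for $K$-biinvariant functions. The general case is then reached by translating, averaging over $K$ and using the heat kernel. Part (b) is derived from Theorem \ref{line} through the Radon and Abel transforms.

Related uniqueness theorems were later obtained from conditions of Carleman type on the norms $\|\Delta^nf\|$; see \cite{BPR,BPR2,GT}, and \cite{BP} for compact manifolds. Condition \eqref{decay} does not control these norms, because $J$ can be infinite while $e^{\psi(r)}$ dominates no positive power of $r$. We know of no earlier proof of Theorem \ref{main} for general $\psi$ other than that of \cite{BR}.

Our proof fixes a point $x$ near which $f$ vanishes, and sorts the Fourier inversion integral at $x$ according to the size of $\|\la\|$. This produces a measure on $\R$, whatever the rank. Its Fourier transform is the value at $x$ of a solution of the wave equation, and therefore vanishes for small times. The decay condition forces the measure to be zero. Hence all frequency truncations of $f$ vanish on a ball, and, being real analytic, they vanish everywhere. No approximation theorem and no reduction to $K$-biinvariant functions is needed. We do not use Theorem \ref{line} either: the one-variable statements we need are proved in full.

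The ingredients have a history. Lemma \ref{gap} is a form of the gap theorem of Levinson and Beurling, and the use of the Cauchy transform and the logarithmic integral in such problems is classical (\cite{Koo}, Chapters VI and VII). The product in Lemma \ref{product} is of the kind used by Ingham \cite{I}; see \cite{B} for the use of such radial multipliers on compact symmetric spaces. Lemma \ref{speed} is the familiar finite propagation property of functions of the Laplacian \cite{CGT}. The scheme of combining finite propagation with a uniqueness theorem in the time variable goes back at least to Masuda's work on antilocality \cite{M}. The preliminary convolution with a bump function is taken from \cite{BR}, where real analyticity also enters, through the heat kernel. Our contribution is the direct route from these ideas to Theorem \ref{main}.

Section 2 contains two lemmas on the real line. Section 3 lists the standard facts about $X$ that we use. Theorems \ref{main} and \ref{variants} are proved in Section 4.

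\section{Some results on the real line}

We need one consequence of Jensen's inequality (\cite{Koo}, Chapter III). If $F\not\equiv0$ is bounded and continuous on $\{\Im z\geq0\}$ and holomorphic in the interior, then
\begin{equation}\label{jensen}
\int_\R\frac{\log|F(x)|}{1+x^2}\,dx>-\infty .
\end{equation}

\begin{lem}\label{gap}
Suppose $J=\infty$ and $a>0$. Let $\mu$ be a complex Borel measure on $\R$ such that
\[
M:=\int_\R e^{\psi(|s|)}\,d|\mu|(s)<\infty,\qquad\int_\R e^{its}\,d\mu(s)=0\quad\text{for }-a\leq t\leq a .
\]
Then $\mu=0$.
\end{lem}

\begin{proof}
The real and imaginary parts of $\mu$ satisfy the same hypotheses, so we may take $\mu$ real. For $\Im z>0$ put
\[
F(z)=\int_\R\frac{d\mu(s)}{s-z}.
\]
If $-a\leq t\leq a$, then by Fubini's theorem the function
\[
s\longmapsto\frac{e^{its}-e^{itz}}{s-z}=i\int_0^te^{i\tau s}e^{i(t-\tau)z}\,d\tau
\]
has integral zero with respect to $\mu$. Hence, for every linear combination $P(s)$ of the exponentials $e^{its}$, $-a\leq t\leq a$,
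\begin{equation}\label{cauchy}
P(z)F(z)=\int_\R\frac{P(s)}{s-z}\,d\mu(s).
\end{equation}
Given $r\geq1$, we apply this with
\[
P(s)=\sin^n\Big(\frac{\pi s}{4r}\Big),\qquad n=\lfloor ar\rfloor,\qquad z=2r+i .
\]
The choice is allowed because $n\pi/4r\leq a$. We have $P(z)=\cosh^n(\pi/4r)\geq1$ and $|s-z|\geq1$. Also $|P|\leq2^{-n/2}$ on $[-r,r]$ and $|P|\leq1$ on $\R$. Splitting the integral in \eqref{cauchy} at $|s|=r$ therefore gives
\begin{equation}\label{small}
|F(2r+i)|\leq M2^{-n/2}+Me^{-\psi(r)}\leq3Me^{-\omega(r)},
\end{equation}
where $\omega(r)=\min\{\psi(r),ar/3\}$.

The integral $\int_1^\infty\omega(r)r^{-2}dr$ diverges. This is clear if $\omega(r)=\psi(r)$ for all large $r$. Otherwise $\omega(R)=aR/3$ for arbitrarily large $R$. Since $\omega$ is increasing, $\int_R^\infty\omega(r)r^{-2}dr\geq a/3$ for these $R$, so the tails of the integral do not tend to zero.

The function $F(\cdot+i)$ is bounded by $M$ on $\{\Im z\geq0\}$, and \eqref{small} now shows that it violates \eqref{jensen}. Thus $F\equiv0$. As $\pi^{-1}\Im F$ is the Poisson integral of $\mu$, we conclude that $\mu=0$.
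\end{proof}

\begin{lem}\label{product}
Suppose $J<\infty$. Then there are constants $T,C>0$ and an even entire function $m$ with $m(0)=1$ such that
\[
|m(z)|\leq e^{T|\Im z|}\quad(z\in\C),\qquad|m(r)|\leq Ce^{-\psi(r)}\quad(r\geq0).
\]
\end{lem}

\begin{proof}
For $j\geq0$ let $a_j=e\,2^{-j}$ and $n_j=\lfloor\psi(2^{j+1})\rfloor+1$. Since
\[
2^{-j}\psi(2^{j+1})\leq4\int_{2^{j+1}}^{2^{j+2}}\frac{\psi(r)}{r^2}\,dr,
\]
the sum $T=\sum_jn_ja_j$ is finite. Define
\[
m(z)=\prod_{j=0}^\infty\Big(\frac{\sin a_jz}{a_jz}\Big)^{n_j}.
\]
The product converges locally uniformly, because $|w^{-1}\sin w-1|\leq|w|$ for $|w|\leq1$. The inequality $|w^{-1}\sin w|\leq e^{|\Im w|}$ gives the first bound, and shows that every factor has modulus at most $1$ on $\R$. If $2^j\leq r<2^{j+1}$, then $a_jr\geq e$, and the $j$-th factor alone gives $|m(r)|\leq e^{-n_j}\leq e^{-\psi(r)}$. So the second bound holds with $C=e^{\psi(1)}$.
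\end{proof}

\section{Riemannian symmetric spaces of noncompact type}

Let $G$ be a connected noncompact semisimple Lie group with finite centre, $K$ a maximal compact subgroup, and $X=G/K$ with origin $o=eK$. Functions on $X$ are identified with right $K$-invariant functions on $G$. The Killing form defines a $G$-invariant Riemannian metric on $X$, and $\B(x,L)$ denotes the open ball with centre $x$ and radius $L$.

Fix an Iwasawa decomposition $G=KAN$, let $\af$ be the Lie algebra of $A$, and define $H:G\to\af$ by $g\in K\exp H(g)\,N$. The rank of $X$ is $d=\dim\af$. The Killing form gives a Euclidean norm $\|\cdot\|$ on $\af^*$, which is preserved by the Weyl group $W$. As usual, $\af_+^*$ is the positive chamber, $\rho$ is the half sum of the positive roots with multiplicities, and ${\bf c}$ is Harish-Chandra's function. We write
\[
e_{\la,k}(gK)=e^{-(i\la+\rho)H(g^{-1}k)},\qquad d\nu(\la,k)=|W|^{-1}|{\bf c}(\la)|^{-2}\,d\la\,dk .
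\]
For $f\in L^1(X)$ the Fourier transform
\[
\widetilde f(\la,k)=\int_Xf(x)\,e_{-\la,k}(x)\,dx
\]
exists for almost every $k\in K$ and all $\la\in\af^*$. If $\phi\in C_c^\infty(K\backslash G/K)$, then $\widetilde\phi(\la,k)$ does not depend on $k$. It is the spherical transform of $\phi$, and we denote it by $\widehat\phi(\la)$.

We shall use the following four standard facts.

\begin{enumerate}
\item[(F1)] \emph{Analyticity} (\cite{H}, Chapter VI, Theorem 5.1). The map $H$ is real analytic. Hence $e_{\la,k}(x)$ is jointly real analytic on $\af^*\times K\times X$. Its modulus is independent of $\la\in\af^*$, so it is bounded when $x$ stays in a compact set.

\item[(F2)] \emph{Inversion} (\cite{H1}, Chapter III, Theorem 1.9). If $f\in L^1(X)$ and $\widetilde f\in L^1(\nu)$, then
\[
f(x)=\int_{\af^*\times K}\widetilde f(\la,k)\,e_{\la,k}(x)\,d\nu(\la,k)
\]
for almost every $x$. The right side is continuous by (F1), so equality holds everywhere if $f$ is continuous.

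\item[(F3)] \emph{Convolution} (\cite{H1}, Chapter III, \S1). For $f\in L^1(X)$ and $\phi\in C_c^\infty(K\backslash G/K)$, the function
\[
f*\phi(gK)=\int_Gf(gh)\,\phi(h^{-1})\,dh
\]
is continuous and integrable, and its Fourier transform is $\widehat\phi\,\widetilde f$. If $\phi$ is supported in $\overline{\B(o,L)}$, then $f*\phi(x)$ depends only on the values of $f$ in $\overline{\B(x,L)}$.

\item[(F4)] \emph{The Paley--Wiener theorem} (\cite{H2}, Chapter IV, Theorem 7.1). Let $L>0$. The spherical transform maps the functions in $C_c^\infty(K\backslash G/K)$ supported in $\overline{\B(o,L)}$ bijectively onto the $W$-invariant entire functions $\Phi$ on $\af_\C^*$ which satisfy, for every $n\in\N$,
\[
|\Phi(\xi+i\eta)|\leq C_n(1+\|\xi\|+\|\eta\|)^{-n}e^{L\|\eta\|},\qquad\xi,\eta\in\af^* .
\]
Since $|{\bf c}(\la)|^{-2}$ has at most polynomial growth (\cite{H2}, Chapter IV, Proposition 7.2), every such $\Phi$ belongs to $L^q(\nu)$ for $1\leq q\leq\infty$.
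\end{enumerate}

\section{Levinson's theorem on symmetric spaces}

Both parts of the theorem pass from $\R$ to $X$ through the next lemma.

\begin{lem}\label{speed}
Let $T\geq0$, and let $m$ be an even entire function with $|m(z)|\leq e^{T|\Im z|}$. If $\phi\in C_c^\infty(K\backslash G/K)$ is supported in $\overline{\B(o,L)}$, then
\[
\la\longmapsto m(\|\la\|)\,\widehat\phi(\la),\qquad\la\in\af^*,
\]
is the spherical transform of a function in $C_c^\infty(K\backslash G/K)$ supported in $\overline{\B(o,L+T)}$.
\end{lem}

\begin{proof}
In orthonormal coordinates on $\af^*$ put $Q(\la)=\la_1^2+\dots+\la_d^2$. Since $m$ is even, $m(\sqrt{Q(\la)})$ is a well defined $W$-invariant entire function on $\af_\C^*$. If $\la=\xi+i\eta$ and $z^2=Q(\la)$, then
\[
2(\Im z)^2=|Q(\la)|-\Re Q(\la)\leq(\|\xi\|^2+\|\eta\|^2)-(\|\xi\|^2-\|\eta\|^2)=2\|\eta\|^2 .
\]
Thus $|m(\sqrt{Q(\la)})|\leq e^{T\|\eta\|}$, and the lemma follows from (F4).
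\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with part (a), so that $J=\infty$. Suppose that $f$ vanishes on $\B(x_0,3a)$, where $a>0$. Fix a nonzero $\phi\in C_c^\infty(K\backslash G/K)$ supported in $\overline{\B(o,a)}$. As $\widehat\phi$ is bounded, \eqref{decay} implies
\begin{equation}\label{weak}
\int_{\af^*\times K}|\widehat\phi(\la)\widetilde f(\la,k)|\,e^{\psi(\|\la\|)}\,d\nu(\la,k)<\infty .
\end{equation}
For $R>0$ and $x\in X$ define
\[
u_R(x)=\int_{\{\|\la\|\leq R\}\times K}\widehat\phi(\la)\widetilde f(\la,k)\,e_{\la,k}(x)\,d\nu(\la,k).
\]

\medskip
\noindent{\em Step $1$: $u_R$ vanishes on $\B(x_0,a)$.}
Fix $x\in\B(x_0,a)$. Define a complex measure $\mu$ on $\R$ by requiring that, for bounded Borel functions $v$,
\[
\int_\R v\,d\mu=\int_{\af^*\times K}\frac{v(\|\la\|)+v(-\|\la\|)}2\;\widehat\phi(\la)\widetilde f(\la,k)\,e_{\la,k}(x)\,d\nu(\la,k).
\]
By \eqref{weak} and (F1) we have $\int e^{\psi(|s|)}d|\mu|(s)<\infty$.

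Let $-a\leq t\leq a$. Lemma \ref{speed}, applied to $m(z)=\cos tz$, gives $\phi_t\in C_c^\infty(K\backslash G/K)$ supported in $\overline{\B(o,2a)}$ with $\widehat{\phi_t}(\la)=\cos(t\|\la\|)\widehat\phi(\la)$. By (F2) and (F3),
\[
\int_\R e^{its}\,d\mu(s)=\int_{\af^*\times K}\widehat{\phi_t}(\la)\widetilde f(\la,k)\,e_{\la,k}(x)\,d\nu(\la,k)=f*\phi_t(x).
\]
This is zero, because $\overline{\B(x,2a)}\subset\B(x_0,3a)$. Lemma \ref{gap} yields $\mu=0$. In particular $u_R(x)=\mu([-R,R])=0$ for every $R>0$.

\medskip
\noindent{\em Step $2$: $f=0$.}
Each $u_R$ is real analytic. Indeed, take an analytic chart around any point of $X$. By (F1) and the compactness of $\{\|\la\|\leq R\}\times K$, the functions $e_{\la,k}$ with $\|\la\|\leq R$ extend holomorphically to a common complex neighbourhood of that point, with a common bound. Integrating them against a finite measure gives a holomorphic extension of $u_R$.

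Since $X$ is connected, Step 1 shows that $u_R\equiv0$. Letting $R\to\infty$ and using (F2) and (F3), we obtain $f*\phi=0$, and so $\widehat\phi\,\widetilde f=0$. The nonzero entire function $\widehat\phi$ vanishes only on a null subset of $\af^*$. Hence $\widetilde f=0$ almost everywhere, and $f=0$ by (F2). This proves part (a).

\medskip
For part (b), take $m$ from Lemma \ref{product} and any nonzero $\phi\in C_c^\infty(K\backslash G/K)$. Lemma \ref{speed} gives $f\in C_c^\infty(K\backslash G/K)$ with $\widehat f(\la)=m(\|\la\|)\widehat\phi(\la)$. This function is nonzero, since $m(0)=1$ and $\widehat\phi\neq0$ almost everywhere. Moreover,
\begin{equation}\label{example}
|\widehat f(\la)|\,e^{\psi(\|\la\|)}\leq C\,|\widehat\phi(\la)|,\qquad\la\in\af^* .
\end{equation}
As $\widehat\phi\in L^1(\nu)$, the function $f$ satisfies \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variants}]
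In part (a) above, \eqref{decay} was used only to obtain \eqref{weak}. The pointwise bound also implies \eqref{weak}, because $\widehat\phi\in L^1(\nu)$. By H\"older's inequality and (F4), the $L^p$ condition implies \eqref{weak} with $\psi/p$ in place of $\psi$, and this change does not affect the divergence of $J$. For part (b), the estimate \eqref{example} gives both conditions, because $\widehat\phi\in L^\infty(\nu)\cap L^p(\nu)$ and $\psi\geq0$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The function $u(t,x)=f*\phi_t(x)$ solves the shifted wave equation $\partial_t^2u=(\Delta+\|\rho\|^2)u$ with $u(0,\cdot)=f*\phi$ and $\partial_tu(0,\cdot)=0$. This explains the description given in the introduction, although the equation itself is not needed in the proof.
\item Step 1 requires $f$ to vanish on a ball. The argument therefore does not address the question, raised in \cite{BR}, of functions vanishing only on a set of positive measure.
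\end{enumerate}
\end{rem}

\end{document}
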